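# The sharp Hausdorff–Young inequality for odd functions with $p$ near 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the norm of the Fourier transform from the odd functions in $L^p(\mathbb R)$ to $L^q(\mathbb R)$, where $1/p+1/q=1$. Up to normalization, this is the norm of the Fourier sine transform. Salcedo conjectured in 1997 that it equals $p^{1/p}q^{-1/q}$, the square of the Babenko–Beckner constant. We prove that there is a $p_0>1$ such that, for all $1<p\le p_0$: (1) the conjecture holds; (2) the norm is not attained; and (3) every real extremizing sequence approaches the family of alternating Gaussian combs. We also find the sharp Hausdorff–Young constant for sine series, for the same exponents and for every even $q$. Salcedo's conjecture remains open for $p_0<p<2$.

## 1. Introduction

### 1.1. Background

Let $1<p<2$ and $q=p/(p-1)$, and write $\hat f(y)=\int f(x)e^{-2\pi i x\cdot y}dx$. The sharp Hausdorff–Young inequality on $\mathbb R^d$ states that
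$$\|\hat f\|_q\le A_p^d\|f\|_p,\qquad A_p=\big(p^{1/p}q^{-1/q}\big)^{1/2}.\tag{1.1}$$
Equality holds for $f(x)=e^{-x^TPx}$ with $P$ real and positive definite. The inequality is due to Babenko [1] for even $q$ and to Beckner [3] in general. Lieb [11] showed that all extremizers are Gaussians, and Christ [5] showed that near-extremizers are close to Gaussians.

**The sine transform.** Since centered Gaussians are even, (1.1) gives the norm of the cosine transform. The odd case asks for
$$\lambda_p=\sup\big\{\|\hat f\|_q:\ f\in L^p(\mathbb R)\text{ odd},\ \|f\|_p=1\big\}.$$
The sine transform $f\mapsto\sqrt{2/\pi}\int_0^\infty f(x)\sin(xy)\,dx$ has norm $(2/\pi)^{1/2-1/q}\lambda_p$ from $L^p(0,\infty)$ to $L^q(0,\infty)$. Christ's theorem implies that $\lambda_p<A_p$.

**Salcedo's conjecture.** One might expect $xe^{-\pi x^2}$ to be extremal, but numerical experiments led Salcedo [12] to different candidates. Put $\mathbb Z'=\mathbb Z+\frac12$ and define the **alternating Gaussian combs**
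$$\Psi_{a,b}(x)=\sum_{n\in\mathbb Z'}\sin(\pi n)\,e^{-\pi a^2n^2}e^{-\pi(x-n)^2/b^2}.$$
Salcedo showed that the ratio $\|\hat\Psi_{a,a}\|_q/\|\Psi_{a,a}\|_p$ tends to $A_p^2$ as $a\to0$. One factor $A_p$ comes from the teeth of the comb and one from its envelope. He conjectured that $\lambda_p=A_p^2$, and that combs describe all extremizing sequences [12, Conjectures 2 and 3]. As far as we know, the value of $\lambda_p$ has not previously been determined for any $p\in(1,2)$.

### 1.2. Our new results

**Theorem 1.1 (The norm on odd functions).** *There is a $p_0>1$ such that, for every $1<p\le p_0$,*
$$\lambda_p=p^{1/p}q^{-1/q},$$
*and the supremum defining $\lambda_p$ is not attained.*

**Theorem 1.2 (Extremizing sequences).** *Let $1<p\le p_0$, and let $f_j$ be real odd functions with $\|f_j\|_p=1$ and $\|\hat f_j\|_q\to\lambda_p$. Then there are $c_j\in\mathbb R$, $t_j>0$ and $a_j,b_j\to0$ such that $\|f_j-c_j\Psi_{a_j,b_j}(t_j\,\cdot)\|_p\to0$.*

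These theorems do not settle the whole conjecture. Our proof needs $q$ to be large, and we have not computed $p_0$.

The main difficulty is that combs fall short of $A_p^2$ only by an amount exponentially small in $a^{-2}$ and $b^{-2}$. Near-extremizers must therefore be located with exponential accuracy. The argument is divided as follows.

- **Section 2** computes this shortfall. Its sign comes from the inequality $\sum_k(-1)^kt^{k^2}<1$.
- **Section 3** shows that a near-extremizer is roughly a comb. The lattice is found by an entropy estimate and a small doubling argument.
- **Section 4** improves the approximation to exponential accuracy by iterating the Euler–Lagrange equation.
- **Section 5** treats sine series.

### 1.3. Previous work involving related ideas

The combs, their description by functions of two variables, and the bound $\lambda_p\ge A_p^2$ are Salcedo's [12, 13]. Such functions are also known as Gottesman–Kitaev–Preskill states [10]. Christ [5] studied near-extremizers using additive combinatorics and a lifting from $\mathbb R$ to $\mathbb Z\times\mathbb R$. Fournier [7] and Eisner and Tao [6] found subgroups from near-equality in the unsharpened Young and Hausdorff–Young inequalities. We also use an observation of Freiman [8] on sets of doubling less than $3/2$. The iteration in Section 4 is Boyd's power method [4].

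### 1.4. How to read this paper

In Sections 2–4, $q$ exceeds a large absolute constant. Implied constants are absolute, and $o(1)$ denotes a quantity bounded by a function of $q$ alone that tends to $0$. We write
$$r=p-1=\frac1{q-1},\qquad Q=\log q,\qquad \lambda=\lambda_p,\qquad t^{\langle s\rangle}=|t|^s\operatorname{sgn}t,$$
$$K=A_p^2=1+\frac{1-Q}{q}+O\Big(\frac{Q^2}{q^2}\Big).\tag{1.2}$$
For positive definite matrices, $C'=(1+O(\delta))C$ means that $(1-c\delta)C\le C'\le(1+c\delta)C$ with $c$ absolute. For $0\ne h\in L^q$, let $Dh=h^{\langle q-1\rangle}/\|h\|_q^{q-1}$ be the unit vector of $L^p$ dual to $h$.

## 2. Gaussian combs

In this section we rewrite the sine transform in two variables and estimate it near a comb.

### 2.1. Unfolding an odd function

For odd $f,g$, put $\mathcal Sf=i\hat f$ and $B(f,g)=\int g\,\mathcal Sf$. The form $B$ has kernel $\sin2\pi xy$, and $|B(f,g)|\le\|f\|_s\|g\|_s$ for $1\le s\le2$.

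If $f_\phi=\operatorname{Re}(e^{i\phi}f)$ and $c=\|\cos\|_{L^p(0,2\pi)}$, then Minkowski's inequality and Fubini's theorem give
$$c\|\mathcal Sf\|_q\le\big\|\|\mathcal Sf_\phi\|_q\big\|_{L^p(d\phi)},\qquad c\|f\|_p=\big\|\|f_\phi\|_p\big\|_{L^p(d\phi)}.$$
So $\lambda$ is the supremum over real functions, and a complex extremizer would yield a real one. From now on our functions are real.

Give $\Omega=\mathbb Z'\times\mathbb R$ the product of counting measure and Lebesgue measure, and let $\Omega_0=\mathbb Z'\times(-\frac12,\frac12)$. For $z=(n,u)$ and $w=(m,v)$ in $\mathbb R^2$, define
$$\langle z,w\rangle=nv+um+uv=z^TJw,\qquad J=\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
The vector $\omega=(-1,1)$ satisfies $\langle z,\omega\rangle=n$. For $z,w\in\Omega$,
$$\sin\big(2\pi(n+u)(m+v)\big)=\sin(\pi n)\sin(\pi m)\cos2\pi\langle z,w\rangle .$$
Hence $F(n,u)=\sin(\pi n)f(n+u)$ identifies odd functions on $\mathbb R$ isometrically with even functions on $\Omega_0$. Under this identification $\mathcal S$ becomes
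$$\mathcal CF(w)=\int_{\Omega_0}F(z)\cos2\pi\langle z,w\rangle\,dz .$$
We write $B(F,G)=B(f,g)$. Norms of functions of two variables are taken on $\Omega_0$ unless stated otherwise.

### 2.2. Preliminaries on Gaussians

For a positive definite $2\times2$ matrix $C$, let
$$|z|_C^2=z^TC^{-1}z,\qquad \gamma_C=e^{-|z|_C^2/2},\qquad F_C=\frac{\gamma_C}{\|\gamma_C\|_{L^p(\mathbb R^2)}},\qquad C^*=\big(4\pi^2(q-1)JCJ\big)^{-1}.$$
Then $C^{**}=C$, and by Cauchy–Schwarz
$$|2\pi\langle z,w\rangle|\le\sqrt r\,|z|_C|w|_{C^*}.\tag{2.1}$$
Let $\tilde F(w)=\int_{\mathbb R^2}F(z)\cos2\pi\langle z,w\rangle\,dz$. Since $|\det J|=1$, (1.1) shows that this transform has norm $K$ from $L^p(\mathbb R^2)$ to $L^q(\mathbb R^2)$, and that
$$\tilde F_C=KF_{C^*}^{\,r}.$$

For $z_0=(n_0,u_0)$ and $w$ in $\mathbb R^2$, Poisson summation in $n$ gives
$$\int_\Omega\gamma_C(z+z_0)\,dz=2\pi\sqrt{\det C}\,\sum_{k\in\mathbb Z}(-1)^ke^{-2\pi^2k^2C_{11}}\cos2\pi kn_0,\tag{2.2}$$
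$$\int_\Omega F_C(z)\cos2\pi\langle z,w\rangle\,dz=\sum_{k\in\mathbb Z}(-1)^k\tilde F_C(w+k\omega).\tag{2.3}$$
For $0<t<1$ we have
$$\vartheta(t):=\sum_{k\in\mathbb Z}(-1)^kt^{k^2}=\prod_{k\ge1}\frac{1-t^k}{1+t^k}\in(0,1-t).$$
In particular,
$$\int_\Omega\gamma_C\le\int_{\mathbb R^2}\gamma_C.\tag{2.4}$$

Put
$$e_C=\exp(-2\pi^2C_{11}/p),\qquad E_C=e_C+e_{C^*}.$$
The *correlation* of $C$ is $|C_{12}|/\sqrt{C_{11}C_{22}}$. Call $C$ **admissible** if $C$ and $C^*$ both have correlation at most $1/10$. If $C$ is diagonal, then
$$4\pi^2(q-1)C^*_{11}=\frac1{C_{11}}+\frac1{C_{22}},\qquad\text{and $C^*$ has correlation }\sqrt{\frac{C_{22}}{C_{11}+C_{22}}}.\tag{2.5}$$

Let $C$ be admissible. Since $Jw=(v,m+v)$,
$$r|w|_{C^*}^2=4\pi^2(Jw)^TC(Jw)\ge0.99\cdot4\pi^2C_{11}v^2.\tag{2.6}$$
Write $\gamma_{C^*}^p=\gamma_{C^*}^{0.99p}\gamma_{C^*}^{0.01p}$. Bounding the first factor by (2.6) and integrating the second by (2.4), we get
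$$\int_{\Omega\cap\{|v|\ge t\}}F_{C^*}^p\le100\,e_C^{\,0.98qt^2}.\tag{2.7}$$
These bounds also hold with $C$ and $C^*$ interchanged.

### 2.3. The value of the form near a comb

Let $\Omega_1=\mathbb Z'\times[-\frac1{25},\frac1{25}]$ and $\Omega_2=\Omega_0\setminus\Omega_1$.

**Lemma 2.1.** *Let $C$ be admissible with $E=E_C\le q^{-10}$. Then:*

(a) $\|F_C\|_p^p=1-2e_C+O(E^2)$ *and* $\|F_C\|_{L^p(\Omega_2)}=O(E^2)$.

(b) $\|\mathcal CF_C-\tilde F_C\|_{L^q(\Omega_1)}=O(E^{0.9})$, *and both $\mathcal CF_C$ and $\tilde F_C$ have norm $O(E^{1/700})$ in $L^q(\Omega_2)$.*

(c) $B(F_C,F_{C^*})=K(1-2E)+O(E^2)$.

*Proof.* Translation by $-j\omega$ carries the part of $F_C$ on $|u-j|<\frac12$ into $\Omega_0$. For $w\in\Omega$ it changes the kernel only by the sign $(-1)^j$. By (2.7), the $L^p$ norms of the parts with $j\ne0$ add up to $O(E^2)$. So we may replace $\Omega_0$ by $\Omega$ in the integrals defining $\|F_C\|_p$, $\mathcal CF_C$ and $B(F_C,F_{C^*})$, at a cost of $O(E^2)$.

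Part (a) now follows from (2.2) and (2.7).

For (b), use (2.3) and (2.7). On $\Omega_1$, the term with index $k\neq0$ has $L^q$ norm $O(E^{0.98(|k|-1/25)^2})$. On $\Omega_2$, the term with index $k$ has norm $O(E^{0.98\max(1/25,\,|k|-1/2)^2})$.

For (c), completing the square gives $F_{C^*}(w)F_{C^*}^r(w+k\omega)=e_C^{k^2}F_{C^*}^p(w+k\omega/q)$. By (2.3) and (2.2), the integral over $\Omega\times\Omega$ therefore equals
$$K\sum_{j,k\in\mathbb Z}(-1)^{j+k}e_C^{k^2}e_{C^*}^{j^2}\cos(2\pi jk/q).\qquad\square$$

Taking $C=\operatorname{diag}(T,1/T)$ and letting $T\to\infty$ recovers Salcedo's bound $\lambda\ge K$.

**Proposition 2.2.** *Let $C$ and $E$ be as in Lemma 2.1. If $F,G$ are even unit vectors in $L^p(\Omega_0)$ with $\|F-F_C\|_p\le\delta$ and $\|G-F_{C^*}\|_p\le\delta$, then*
$$B(F,G)\le K(1-2E/q)+\delta^2+O(qE^{1.8}).$$

*Proof.* Let $B_0=B(F_C,F_{C^*})$. Expanding $B(F-F_C,G-F_{C^*})\le\delta^2$ gives
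$$B(F,G)\le\|\mathcal CF_C\|_q+\|\mathcal CF_{C^*}\|_q-B_0+\delta^2 .$$
The second derivative of $t\mapsto\|h+ta\|_q^2$ is at most $2(q-1)\|a\|_q^2$, so
$$\|h+a\|_q\le\int(h+a)Dh+\frac{(q-1)\|a\|_q^2}{2\|h\|_q}.$$
Apply this on $\Omega_1$ with $h=\tilde F_C$ and $h+a=\mathcal CF_C$. Here $Dh=F_{C^*}/\|F_{C^*}\|_{L^p(\Omega_1)}$. By Lemma 2.1(b), including $\Omega_2$ multiplies $\|\mathcal CF_C\|_q^q$ by at most $1+O(E^{1/700})^q=1+O(E^2)$. Lemma 2.1 thus gives
$$\|\mathcal CF_C\|_q\le B_0(1+2e_{C^*}/p)+O(qE^{1.8}).$$
The same bound holds with $C$ and $C^*$ interchanged. Finally, $B_0(1+2E/p)=K(1-2E/q)+O(E^2)$. $\square$

## 3. The rough structure of near-extremizers

We now show that every near-extremizer has approximately the shape of a comb.

### 3.1. Main result

A pair $(f,g)$ of real odd unit vectors in $L^p$ is **$\varepsilon$-extremal** if
$$\|\mathcal Sf-\lambda g^{\langle r\rangle}\|_q\le\varepsilon,\qquad\|\mathcal Sg-\lambda f^{\langle r\rangle}\|_q\le\varepsilon.\tag{3.1}$$
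This implies $B(f,g)\ge\lambda-\varepsilon$. If $f_j$ is a normalized extremizing sequence and $g_j=D\mathcal Sf_j$, then uniform convexity of $L^q$ shows that $(f_j,g_j)$ is $\varepsilon_j$-extremal with $\varepsilon_j\to0$. An extremizer gives a $0$-extremal pair.

Condition (3.1) is preserved by the sign change $(f,g)\mapsto(-f,-g)$ and by the **dilations** $(f,g)\mapsto(t^{1/p}f(t\,\cdot),\,t^{-1/p}g(\cdot/t))$.

**Proposition 3.1.** *Let $(f,g)$ be $\varepsilon$-extremal with $\varepsilon\le e^{-q}$. After a dilation and possibly a sign change, the unfolded functions $F,G$ have the following properties, for some symmetric sets $X,Y\subset\Omega_0$ and some matrix $C$.*

(i) $\|F1_{X^c}\|_p+\|G1_{Y^c}\|_p=O(q^{-100})$.

(ii) *$F>0$ on $X$, and the probability density proportional to $F1_X$ has covariance $C$.*

(iii) *$|z|_C=O(\sqrt Q)$ on $X$, and $|w|_{C^*}=O(\sqrt Q)$ on $Y$.*

(iv) *$E_C$ and the correlations of $C$ and $C^*$ are $o(1)$.*

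### 3.2. Proof of Proposition 3.1

Let $\mu=|f|^p$ and $\nu=|g|^p$. We use the same letters for the corresponding probability measures. All sets below are symmetric, and we write $B(U,V)=B(f1_U,g1_V)$. We have
$$B(U,\mathbb R)=\lambda\mu(U)+O(\varepsilon),\qquad B(\mathbb R,V)=\lambda\nu(V)+O(\varepsilon),\qquad|B(U,V)|\le(\mu(U)\nu(V))^{1/p}.\tag{3.2}$$

**Part 1: the size of the densities.** Choose $\ell>0$ and a set $X_0$ with $\mu(X_0)=0.1$, such that $\mu\le\ell$ on $X_0$ and $\mu\ge\ell$ off $X_0$. Choose $Y_0$ for $\nu$ in the same way. After a dilation, the same $\ell$ serves for both.

Let $X'=\{\mu\le q^{-300}/\ell\}$ and $a=\mu(X')$. Then
$$|B(X',Y_0)|\le\|f1_{X'}\|_2\|g1_{Y_0}\|_2\le q^{-300(1/p-1/2)}\le q^{-100}.$$
By (3.2), $\lambda a\le(0.9a)^{1/p}+O(q^{-100})$. If $a\ge q^{-100}$, then $(0.9a)^{1/p}\le0.91a$. In either case $a=O(q^{-100})$. So $f_1=f1_{\mathbb R\setminus X'}$ satisfies $\|f-f_1\|_p=O(q^{-100})$. Define $g_1$ similarly.

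We claim that $\ell\le q^{O(1)}$. Let $t=\ell^{1/q}$, and assume $t\geq1$. Since $|f|=\mu^{1-1/q}$, inclusion–exclusion in (3.2) gives
$$0.75\le B(X_0^c,Y_0^c)\le\|f1_{X_0^c}\|_1\|g1_{Y_0^c}\|_1\le0.81/t^2 .$$
Thus $t\le1.04$. In this range $0.9/t+0.1t\le t^{-1/2}$, so
$$\lambda-O(q^{-100})\le\|f_1\|_1\|g_1\|_1\le q^{600/q}(0.9/t+0.1t)^2\le q^{600/q}/t .$$
Since $\lambda\ge K\ge q^{-1/q}$, the claim follows. Consequently $\mu\ge q^{-O(1)}$ wherever $f_1\ne0$, and $\|f_1\|_1\le1+O(Q/q)$. The same holds for $g_1$.

Let $Z$ be the set where $|\mathcal Sf_1-\lambda g^{\langle r\rangle}|>1/q$. Chebyshev's inequality gives $|Z|^{1/q}=O(q^{-99})$. Since $|\mathcal Sf_1|\le2$,
$$\lambda\nu(Z)^{1/q}\le2|Z|^{1/q}+O(q^{-100})=O(q^{-99}).$$
Choose a compact set $Y\subset\{g_1\neq0\}\setminus Z$ with $\nu(Y^c)=O(q^{-100})$, and choose $X$ in the same way. This gives (i).

On $Y$ we have $\lambda\nu^{1/q}\le\|f_1\|_1+1/q$. Hence $|\log\nu|=O(Q)$ on $Y$, and likewise $|\log\mu|=O(Q)$ on $X$. In particular,
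$$|f|=\mu\Big(1-\frac{\log\mu}q+O(Q^2/q^2)\Big)=\mu\,(1+O(Q/q))\quad\text{on }X.\tag{3.3}$$

Define
$$\kappa(x,y)=1-\operatorname{sgn}f(x)\operatorname{sgn}g(y)\sin2\pi xy\ \ge\ 2\operatorname{dist}(2xy,\mathbb Z')^2 .$$
Call subsets $X_1\subset X$ and $Y_1\subset Y$ **large** if $\mu(X_1)$ and $\nu(Y_1)$ are $1-O(Q^{-2})$. Let $\mu_1,\nu_1$ denote the measures conditioned on such sets. For every $y\in Y$,
$$\int|f_1(x)|\kappa(x,y)\,dx=\|f_1\|_1-\operatorname{sgn}g(y)\,\mathcal Sf_1(y)=O(Q/q).$$
By (3.3) and symmetry,
$$\int\kappa(x,y)\,d\mu_1(x)=O(Q/q)\quad(y\in Y),\qquad\int\kappa(x,y)\,d\nu_1(y)=O(Q/q)\quad(x\in X).\tag{3.4}$$
We also have
$$K-O(q^{-100})\le B(X,Y)=\|f1_X\|_1\|g1_Y\|_1-\iint_{X\times Y}|f||g|\kappa .$$
Insert (1.2) and (3.3), and multiply by $q$. Conditioning on large sets costs $O(1/Q)$, because the logarithms of the densities are $O(Q)$ and $\kappa\ge0$. Writing $h$ for differential entropy, we obtain
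$$h(\mu_1)+h(\nu_1)-q\iint\kappa\,d\mu_1\,d\nu_1\ \ge\ 1-Q-o(1).\tag{3.5}$$
Further dilations preserve (3.4) and (3.5). They also preserve the fact that $|f|/\mu$ is constant on $X$ up to a factor $1+o(1)$.

**Part 2: finding the lattice.** Let $\beta=Q^2/\sqrt q$, and define in turn
$$y_0=\max Y,\qquad X_1=\{x\in X:\operatorname{dist}(2xy_0,\mathbb Z')\le\beta\},$$
$$x_0=\max X_1,\qquad Y_1=\{y\in Y:\operatorname{dist}(2x_0y,\mathbb Z')\le\beta\}.$$
These sets are large by (3.4). There is an odd integer $M\ge1$ within $2\beta$ of $4x_0y_0$. For $x\in X_1$ and $y\in Y_1$, let $j$ and $l$ be the odd integers within $2\beta$ of $4xy_0$ and $4x_0y$, respectively. Then $|j|,|l|\le M$, and
$$4xy=\frac{(4xy_0)(4x_0y)}{4x_0y_0}=\frac{jl}M+O(\beta).\tag{3.6}$$

Regard $j$ and $l$ as random elements of $\mathbb Z/M\mathbb Z$ under $\mu_1$ and $\nu_1$. Let $\bar X,\bar Y$ be their supports, and let $\mathrm H$ denote Shannon entropy. A residue $j$ confines $x$ to a set of measure at most $2\beta/y_0$, and similarly for $l$. So (3.5) implies
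$$\mathrm H(j)+\mathrm H(l)\ge\log M-4\log Q-O(1).\tag{3.7}$$

The function $\rho(k)=(\mathbb E\operatorname{dist}(jk/M,\mathbb Z)^2)^{1/2}$ on $\mathbb Z/M\mathbb Z$ is even and subadditive. Let $U_t=\{\rho\le t\}$. By (3.4) and (3.6), $\bar Y\subset U_{c\beta}$ for an absolute constant $c$.

Let $P$ be the probability mass function of $j$. Choose $b$ with $\mathbb P(P(j)<b)\le\frac14\le\mathbb P(P(j)\le b)$, and choose $b'$ similarly for $l$. Then $4b|\bar X|\ge1$ and $4b'|\bar Y|\ge1$. On $U_{1/20}$, the Fourier transform of $P1_{\{P\le b\}}$ has real part at least $\frac14-\frac{2\pi^2}{400}>\frac15$. By Plancherel's identity, and then by symmetry,
$$|\bar Y|\le|U_{1/20}|\le25Mb,\qquad|\bar X|\le25Mb'.$$
Jensen's inequality on the event $\{P(j)<b\}$ gives
$$\mathrm H(j)\le\log(1/b)+\tfrac14\log(4b|\bar X|)+O(1).$$
Adding the corresponding bound for $l$, we get
$$\mathrm H(j)+\mathrm H(l)\le\log M-\tfrac12\log(Mbb')+O(1).$$
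Comparison with (3.7) shows that $Mbb'=O(Q^8)$. Therefore
$$|U_{1/20}|\le100Mbb'|\bar Y|\le O(Q^8)\,|U_{c\beta}|.$$

It follows that some $t$ with $c\beta\le t\le Q^{O(1)}\beta$ satisfies $|U_{2t}|<\frac32|U_t|$. By Freiman's observation, $\Lambda=U_t-U_t\subset U_{2t}$ is then a subgroup. Indeed, if $k=a-a'$ with $a,a'\in U_t$, then $U_t-a$ and $U_t-a'$ both lie in $U_{2t}$, so $|U_t\cap(U_t+k)|>\frac12|U_t|$. Hence $U_t+k$ meets $U_t+k'$ for all $k,k'\in\Lambda$, which means that $k-k'\in\Lambda$.

Write $\Lambda=M_1\mathbb Z/M\mathbb Z$ with $M=M_1M_2$. Since $\bar Y\subset\Lambda$, we always have $M_1\mid l$. Averaging $\mathbb E(1-\cos(2\pi jk/M))$ over $k\in\Lambda$ shows that $\mathbb P(M_2\nmid j)\le8\pi^2t^2$. Remove the points with $M_2\nmid j$ from $X_1$, which remains large.

Now dilate so that $y_0=M_2/2$. Then $4x_0=2M_1(1+O(\beta/M))$. On $X_1$ and $Y_1$ we have $x=n+u$ and $y=m+v$, where $n=j/(2M_2)$ and $m=l/(2M_1)$ belong to $\mathbb Z'$, and
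$$|n|\le M_1/2,\qquad u=O(\beta/M_2),\qquad|m|\le M_2/2,\qquad v=O(\beta/M_1).\tag{3.8}$$

**Part 3: identifying the Gaussians.** Regard $\mu_1,\nu_1$ as even measures on $\Omega_0$, with covariance matrices $C,C'$. Let $\pi_C$ be the probability measure on $\Omega$ with density proportional to $\gamma_C$, and let $\vartheta_C=\vartheta(e^{-2\pi^2C_{11}})$. By (2.2),
$$h(\mu_1)=1+\log\big(2\pi\sqrt{\det C}\big)+\log\vartheta_C-\mathrm{KL}(\mu_1\|\pi_C),\tag{3.9}$$
where $\mathrm{KL}$ is relative entropy. The same identity holds for $\nu_1$ and $C'$.

We first arrange for $C$ to be diagonal. By (3.5), (3.8) and (3.9), we have $q^{-1}=O(\sqrt{C_{11}}\,\beta^2/M_1)$. Thus $M_1=O(Q^4\sqrt{C_{11}})$. The dilation $x\mapsto(1+t)x$, $y\mapsto y/(1+t)$ replaces $u$ by $u+t(n+u)$. Take
$$t=-\frac{\mathbb E[nu]}{\mathbb E[n(n+u)]}=O(Q^4\beta/M).$$
Afterwards $C$ is diagonal, and (3.8) holds with $Q^4\beta$ in place of $\beta$.

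On $X_1\times Y_1$ we now have $\langle z,w\rangle=O(Q^4\beta)$, so
$$q\kappa\ge q(1-\cos2\pi\langle z,w\rangle)=2\pi^2q\langle z,w\rangle^2-o(1).$$
Also $\mathbb E\langle z,w\rangle^2=\operatorname{tr}(JCJC')$. Let $\tau_1,\tau_2>0$ be the eigenvalues of $4\pi^2qJCJC'$. Substituting (3.9) into (3.5) gives
$$\frac12\sum_{i=1}^2(\tau_i-1-\log\tau_i)+\log\frac1{\vartheta_C\vartheta_{C'}}+\mathrm{KL}(\mu_1\|\pi_C)+\mathrm{KL}(\nu_1\|\pi_{C'})\le o(1).$$
Every term on the left is nonnegative. Hence $C'=(1+o(1))C^*$ and $E_C=o(1)$. By (2.5), the correlations of $C^*$ and $C'$ are $o(1)$. By Pinsker's inequality, $\mu_1$ and $\nu_1$ are within $o(1)$ of $\pi_C$ and $\pi_{C'}$ in total variation.

**Part 4: from large sets to $X$ and $Y$.** Take any $y\in Y$, write $y=m+v$ with $m\in\mathbb Z'$ and $|v|\le\frac12$, and let $w=(m,v)$. Use the norm $s(\cdot)=\sqrt r\,|\cdot|_{C^*}$, for which $s(\omega)=2\pi\sqrt{C_{11}}\to\infty$.

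For every integer $t$ we have $\cos2\pi\langle z,2tw\rangle\ge1-\pi^2t^2\kappa$. By (3.4) and the total variation bound, there is an integer $T\asymp\sqrt{q/Q}$ such that, for $1\le t\le T$,
$$0.9\le\int\cos2\pi\langle z,2tw\rangle\,d\pi_C(z)=\vartheta_C^{-1}\sum_k(-1)^ke^{-s(2tw+k\omega)^2/2}.$$
The equality is (2.3). The terms other than the largest in absolute value contribute $o(1)$. So the largest has even index, and there is an integer $k_t$ with $s(tw+k_t\omega)\le\frac12$.

The triangle inequality gives $s((k_{t+1}-k_t-k_1)\omega)\le\frac32$. Hence $k_t=tk_1$, and $s(w+k_1\omega)\le1/(2T)$. By (2.6), $|v+k_1|=o(1)$, so $k_1=0$. Thus $|w|_{C^*}=O(\sqrt Q)$ on $Y$. The same argument with $C'$ gives $|z|_C=O(\sqrt Q)$ on $X$.

By (2.1), $\cos2\pi\langle z,w\rangle>0$ on $X\times Y$, so $\kappa\ge1$ wherever $F(z)G(w)<0$. By (3.4), $F$ on $X$ and $G$ on $Y$ then have one and the same sign, which we may take to be positive.

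Finally, $X\setminus X_1$ has $\mu$-measure $O(Q^{-2})$, and $|z|_C^2=O(Q)$ there. So the probability density proportional to $F1_X$ has covariance $(1+o(1))C$. Replacing $C$ by this covariance completes the proof. $\square$

## 4. Exponentially accurate approximation

Throughout this section $F,G,X,Y$ and $C$ are as in Proposition 3.1. We first show that $E_C$ is smaller than a large negative power of $q$. We then approximate $F$ and $G$ well enough to apply Proposition 2.2.

### 4.1. A polynomial bound for $E_C$

**Lemma 4.1.** *Let $\sigma$ be a finite positive even measure on $\mathbb R^2$ whose normalization has covariance $N$. Suppose that $\sigma$ is supported in $\{|z|_N\le2Q\}$ and that $e_{N^*}=o(1)$. Put*
$$\varphi(w)=\int\cos2\pi\langle z,w\rangle\,d\sigma(z),\qquad \mathcal D=\{w\in\mathbb R^2:|w|_{N^*}\le Q\}.$$
*Then $\varphi>0$ on $\mathcal D$, and*
$$\varphi^{q-1}=\varphi(0)^{q-1}\gamma_{N^*}\big(1+O(Q^8/q)\big)\quad\text{on }\mathcal D,\tag{4.1}$$
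$$\int_{\Omega\cap\mathcal D}\varphi^q\le\big(1-e_{N^*}+O(q^{-100})\big)\int_{\mathcal D}\varphi^q.\tag{4.2}$$

*Proof.* Let $w$ be complex, with real and imaginary parts of $N^*$-norm $O(Q)$. By (2.1) and Taylor's formula,
$$\varphi(w)=\varphi(0)\exp\Big(-\frac r2\,w^T(N^*)^{-1}w+O(Q^8/q^2)\Big).$$
This proves (4.1) and defines an analytic branch of $\varphi^q$.

Let $\tau^2=N^*_{11}$, so that $\tau\to\infty$. Choose a linear coordinate $\xi$ with $|w|_{N^*}^2=m^2/\tau^2+\xi^2$. Let $\phi(m)$ be $\int_{-Q}^Q\varphi^q\,d\xi$, normalized so that $\phi(0)=1$. Then
$$\phi(m)=(1+o(1))e^{-pm^2/(2\tau^2)}$$
for complex $m=O(\tau Q)$. Put $L=\lceil\tau Q\rceil$ and $T=\min(2\pi\tau^2/p,\ \tau Q/2)$. The residue theorem gives
$$\sum_{m\in\mathbb Z',\,|m|<L}\phi(m)=\int_{-L}^L\phi(m)\,dm-2\operatorname{Re}\int\frac{\phi(m)\,dm}{1+e^{-2\pi im}},$$
where the last integral follows the polygonal path through $-L$, $-L+iT$, $L+iT$, $L$.

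We estimate that integral relative to $\int_{-L}^L\phi\asymp\tau$. The vertical sides contribute $O(Qe^{-3Q^2/8})$. If $T=2\pi\tau^2/p$, the integrand at $m=t+iT$ equals $(1+o(1))e_{N^*}e^{-pt^2/(2\tau^2)}$, so the horizontal side contributes $(1+o(1))e_{N^*}$. Otherwise $T\ge Q^2/(8\pi)$, and both this contribution and $e_{N^*}$ are $O(e^{-\pi T})=O(q^{-100})$.

This proves (4.2) with $\mathcal D$ replaced by the larger set $\{|m|\le L,\ |\xi|\le Q\}$. The integrals of $\varphi^q$ over the two sets agree up to a factor $1+O(q^{-100})$. $\square$

**Corollary 4.2.** $E_C\le q^{-98}$.

*Proof.* Apply Lemma 4.1 to the measure $F1_X$ on $\Omega_0$, so that $N=C$ and $\varphi=\mathcal C(F1_X)$. Since $Y\subset\mathcal D$,
$$K-O(q^{-100})\le B(F1_X,G1_Y)\le\|\varphi\|_{L^q(\Omega\cap\mathcal D)}.$$
Let $G_2$ be $\varphi^{q-1}1_{\mathcal D}$, normalized in $L^p(\mathbb R^2)$. By (4.1), its covariance is $N=(1+o(1))C^*$, so $X\subset\mathcal D'=\{|z|_{N^*}\le Q\}$. Therefore
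$$\|\varphi\|_{L^q(\mathcal D)}=\int_{\mathbb R^2}G_2\varphi=\int_XF\tilde G_2\le\|\tilde G_2\|_{L^q(\Omega\cap\mathcal D')}.$$
Apply (4.2) to both $\varphi$ and $\tilde G_2$, and then use Beckner's inequality $\|\tilde G_2\|_{L^q(\mathbb R^2)}\le K$. This yields
$$1-O(q^{-99})\le\big(1-e_{C^*}+O(q^{-100})\big)\big(1-e_{N^*}+O(q^{-100})\big).$$
Since $e_C=e_{N^*}^{1+o(1)}$, the result follows. $\square$

### 4.2. The power iteration is a contraction

Let $\Phi=D\circ\mathcal C$. The mean value theorem and Hölder's inequality give
$$\|Dh-Dh'\|_p\le4q\,\|h-h'\|_q/\|h\|_q .\tag{4.3}$$
So (3.1) implies that, in $L^p$,
$$G=\Phi F+O(q\varepsilon),\qquad F=\Phi G+O(q\varepsilon).\tag{4.4}$$

Every matrix $N$ used from now on has the form $(1+o(1))C$ or $(1+o(1))C^*$. It is therefore admissible, with $E_N\le q^{-97}$. Define
$$\|H\|_N=\|(1+|z|_N)^5H\|_p,\qquad I_N=\tilde F_N(0)=p^{1/p}\big(2\pi\sqrt{\det N}\big)^{1/q}.$$
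We have $(1+|z|_N)^{-q}\le(1+|z|_N^2)^{-2}$. The right side is a positive mixture of centered Gaussians, so by (2.4) its integral over $\Omega$ is at most $\pi\sqrt{\det N}$. Hölder's inequality now gives
$$\int_{\Omega_0}|H|(1+|z|_N)^4\le I_N\|H\|_N.\tag{4.5}$$

A function is **of type $(N,\delta,\eta)$** if it equals $F_N+H+R$, where $H,R$ are even, $\|H\|_N\le\delta$ and $\|R\|_p\le\eta$. Its $L^p$ norm is then $1+O(\delta+\eta+E_N)$. Since $\|F_N\|_N=O(1)$, normalizing it gives a function of type $(N,O(\delta),O(\eta+E_N))$, provided that $\delta,\eta=o(1)$.

**Lemma 4.3.** *Let $U$ be of type $(N,\delta,\eta)$ with $\delta\le q^{-1/2}$ and $\eta\le q^{-2}$, and put $E=E_N$.*

(a) *For some $N'=(1+O(\delta))N^*$, the function $\Phi U$ is of type*
$$\big(N',\ O(\delta/q),\ O(q\eta+qE^{0.9}+\delta^{q/2})\big).$$

(b) *If $\delta=0$, then $\Phi U$ is of type* $\big(N^*,\ O(q\eta),\ O(q^2\eta^2+qE^{0.9})\big)$.

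*Proof.* We first note that whenever $\|\psi\|_q\le t\le q^{-1/2}$,
$$\|D(\mathcal CF_N+\psi)-D(\tilde F_N+\psi)\|_p=O(qE^{0.9}+t^{q/2}).\tag{4.6}$$
Indeed, by Lemma 2.1(b) both arguments have $L^q$ norm $O(E^{1/700}+t)$ on $\Omega_2$. Exchanging them there changes the value of $D$ by $O(E^{1/700}+t)^{q-1}=O(E+t^{q/2})$. On $\Omega_1$ we use Lemma 2.1(b) and (4.3).

(a) By (4.3), discarding $R$ costs $O(q\eta)$. Let $\psi=\mathcal CH$ and $s^2=r|w|_{N^*}^2$, so that $\tilde F_N=I_Ne^{-s^2/2}$. By (2.1) and (4.5), we have $|\psi|\le\delta I_N$ and
$$\psi(w)=I_N\big(\alpha-\tfrac12P(w)+O(\delta s^4)\big).$$
Here $|\alpha|\le\delta$, and $P$ is a quadratic form with $|P|\le\delta s^2$. We absorb these two terms into the Gaussian. Define $s_1$, $N'$ and $\Gamma$ by
$$s_1^2=r|w|_{N'}^2=\frac{s^2+P}{1+\alpha},\qquad\Gamma=I_N(1+\alpha)e^{-s_1^2/2}=cF_{N'}^r,$$
where $c=K+O(\delta)$. Note that $|\Gamma-\tilde F_N|\le O(\delta)I_Ne^{-s^2/4}$. The remainder $\chi=\tilde F_N+\psi-\Gamma$ thus satisfies
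$$|\chi|\le O(\delta)I_N\min(1,s_1^4),\qquad\|\chi\|_q=O(\delta).$$

Consider first the set where $\theta=|\chi|/\Gamma\le\frac1{10}$. There
$$\theta\le\min\big(\tfrac1{10},\,O(\delta)s_1^4e^{s_1^2/2}\big)\le s_1^2/10 .$$
Since $(q-1)s_1^2=|w|_{N'}^2$, it follows that
$$|(\Gamma+\chi)^{q-1}-\Gamma^{q-1}|\le(q-1)\theta e^{(q-1)\theta}\Gamma^{q-1}\le O(\delta/q)\,|w|_{N'}^4e^{|w|_{N'}^2/5}\,c^{q-1}F_{N'}.$$
By (2.4), the right side has $\|\cdot\|_{N'}$ norm $O(\delta/q)c^{q-1}$.

On the complementary set, $|(\Gamma+\chi)^{\langle q-1\rangle}-\Gamma^{q-1}|\le2(11|\chi|)^{q-1}$. This has $L^p$ norm at most $\delta^{q/2}c^{q-1}$. Normalizing and using (4.6) proves (a).

(b) Let $\psi=\mathcal CR$ and $\Gamma=\tilde F_N=KF_{N^*}^r$. Then
$$(\Gamma+\psi)^{\langle q-1\rangle}=K^{q-1}\Big(F_{N^*}+\frac{q-1}KF_{N^*}^{1-r}\psi\Big)+O\big(q^2(\Gamma+|\psi|)^{q-3}\psi^2\big).$$
By Hölder's inequality and (2.4), $\|F_{N^*}^{1-r}\psi\|_{N^*}=O(\eta)$. The error term has $L^p$ norm $O(q^2(K+\eta)^{q-3}\eta^2)=O(q^2\eta^2)K^{q-1}$. Normalize and use (4.6) again. $\square$

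### 4.3. Proof of Theorems 1.1 and 1.2

**Starting the iteration.** Let $\varphi=\mathcal C(F1_X)$ and $\mathcal D=\{|w|_{C^*}\le Q\}$. By Proposition 3.1, (4.3) and (4.4),
$$G=1_{\mathcal D}\,D\varphi+O(q^{-99})\quad\text{in }L^p.$$
By (4.1) and Corollary 4.2, $G$ is therefore of type $(C^*,q^{-1/2},q^{-90})$. Apply Lemma 4.3(a) and (4.4) twenty-one times, alternately to $G$ and $F$. Each step multiplies $\delta$ by $O(1/q)$, while $\eta$ stays below $q^{-60}$. We obtain a matrix $N_0=(1+o(1))C$ with
$$\|F-F_{N_0}\|_p\le q^{-20}.$$

**Reaching exponential accuracy.** Let $E_0=E_{N_0}$ and $\eta_*=4q^5(E_0^{0.89}+\varepsilon)$. Suppose that $\|F-F_N\|_p\le\eta\le q^{-20}$ for some $N=(1+o(1))N_0$. Apply Lemma 4.3(b) once and Lemma 4.3(a) three times, using (4.4) after each step. This gives a matrix $N^+=(1+O(q\eta))N$ with
$$\|F-F_{N^+}\|_p=O\big(\eta/q^2+q^5\eta^2+q^4E_0^{0.89}+q^4\varepsilon\big)\le\frac\eta2+\frac{\eta_*}4 .$$
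As long as $\eta\ge\eta_*$, the error is reduced by a factor of at most $3/4$. The total relative change in the matrix is thus $O(q^{-19})$. After finitely many repetitions we reach $\|F-F_N\|_p\le\eta_*$.

Put $E=E_N$ for this final matrix. One more application of Lemma 4.3(b) shows that
$$\|F-F_N\|_p,\ \|G-F_{N^*}\|_p\le q^7(E^{0.88}+\varepsilon).\tag{4.7}$$

**Finishing the proof.** Since $E\le q^{-97}$, Proposition 2.2 and (4.7) give
$$\lambda-\varepsilon\le B(F,G)\le K-\frac Eq+2q^{14}\varepsilon^2.\tag{4.8}$$
Keep $q$ fixed and let $\varepsilon\to0$. Then $\lambda\le K$, and hence $\lambda=K$. An extremizer would give (4.8) with $\varepsilon=0$, which is impossible because $E>0$. This proves Theorem 1.1.

Along an extremizing sequence, (4.8) forces $E\to0$, and then (4.7) gives $\|F-F_N\|_p\to0$. Moreover $N_{11}\to\infty$, and (2.6) applied to $N^*$ shows that $N_{22}\to0$. Write
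$$\gamma_N(n,u)=\exp\Big(-\frac{n^2}{2N_{11}}-\frac{(u-\tau n)^2}{2s^2}\Big),\qquad\tau=\frac{N_{12}}{N_{11}}\to0,\qquad s^2\le N_{22}.$$
By (2.7), the odd function corresponding to $F_N|_{\Omega_0}$ is within $O(E^2)$ in $L^p$ of $\sum_n\sin(\pi n)F_N(n,x-n)$. This sum is a multiple of $\Psi_{a,b}(x/(1+\tau))$, where
$$a^2=\frac1{2\pi N_{11}}\to0,\qquad b^2=\frac{2\pi s^2}{(1+\tau)^2}\to0.$$
This proves Theorem 1.2. $\square$

## 5. An additional result: sine series

On $\mathbb T=\mathbb R/\mathbb Z$ the best Hausdorff–Young constant is $1$. For functions supported in a shrinking interval it tends to $A_p$; see Sjölin [14]. We show that oddness alone lowers it to $A_p$.

**Theorem 5.1 (The Hausdorff–Young inequality for sine series).** *Suppose that $1<p\le p_0$, or that $q\geq4$ is an even integer. Then every odd $b\in L^p(\mathbb T)$ satisfies*
$$\|\hat b\|_{\ell^q}\le A_p\|b\|_{L^p(\mathbb T)},$$
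*and the constant is sharp.*

*Proof.* By density and the averaging argument of Section 2.1, we may assume that $b$ is a real trigonometric polynomial.

Let $p\le p_0$. The function $f_t(x)=b(x)e^{-\pi t^2x^2}$ is odd. As $t\to0$, the ratio $\|\hat f_t\|_q/\|f_t\|_p$ tends to $A_p\|\hat b\|_q/\|b\|_p$. The inequality follows from Theorem 1.1.

Now let $q$ be even. Write $u^\#$ for the symmetric decreasing rearrangement of $u$ on $\mathbb T$. The Friedberg–Luttinger–Baernstein inequality [2, 9] states that, for nonnegative functions,
$$\int_{\mathbb T}u_0\,(u_1*u_2)\le\int_{\mathbb T}u_0^\#\,(u_1^\#*u_2^\#).$$
It extends by induction to any number of convolution factors. Indeed, convolutions of symmetric decreasing functions are symmetric decreasing, and $\int u^\#v^\#=\int uv'$ for some rearrangement $v'$ of $v$.

The quantity $\|\hat b\|_q^q$ is the value at $0$ of the convolution of $q/2$ copies of $b$ and $q/2$ copies of $b(-\,\cdot)$. Adding a large constant to each factor changes only the zeroth Fourier coefficient. So rearrangement gives $\|\hat b\|_q\le\|\widehat{b^\#}\|_q$.

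Since $b$ and $-b$ are equimeasurable, $b^\#(x+\frac12)=-b^\#(x)$. Thus
$$b^\#=\sum_{j\in\mathbb Z}(-1)^j\phi(\cdot-j/2),$$
where $\phi=b^\#1_{[-1/4,1/4]}$ is nonnegative and symmetric decreasing on $\mathbb R$. Its $q$-fold convolution $\phi^{*q}$ has the same properties. By the alternating series bound and (1.1),
$$\|\widehat{b^\#}\|_q^q=2^{q-1}\sum_{j\in\mathbb Z}(-1)^j\phi^{*q}(j/2)\le2^{q-1}\phi^{*q}(0)\le2^{q-1}A_p^q\|\phi\|_p^q=A_p^q\|b\|_p^q .$$

For sharpness in both cases, take $b(x)=\sum_j(-1)^j\phi(x-\frac14-\frac j2)$, where $\phi$ is a centered Gaussian whose width tends to $0$. $\square$

## 6. Final remarks

For large $q$, a near-extremizer for odd functions nearly saturates the elementary inequality $\|\hat f\|_\infty\le\|f\|_1$. This is what produces the lattice in our proof. Several questions remain.

1. Does $\lambda_p=A_p^2$ hold for all $1<p<2$? Letting $p\to2$ would then give Salcedo's entropic conjecture: the entropies of $|f|^2$ and $|\hat f|^2$ add up to at least $2(1-\log2)$ for odd $f$ with $\|f\|_2=1$. Our method does not reach this range.

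2. Can rearrangement be used on the line, as it was on the circle, to treat all even $q$? The case $q=4$ is the natural first test.

3. For odd functions on $\mathbb R^d$, Salcedo [13] showed that the norm lies between $A_p^{d+1}$ and $A_p^d$. Is the lower bound sharp, at least for $p$ near $1$?
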